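\documentclass[leqno,centertags]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Counting Proof of Wei Duality for Demi-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the two Wei-type duality theorems for demi-matroids
due to Britz, Heiseldal, Johnsen, Mayhew, and Shiromoto.
Each theorem says that a certain list of $n$ integers is a permutation of $1,\ldots,n$.
The proof counts the entries that are at most $m$:
the duality axiom, applied to one extremal set, shows that there are exactly $m$.
No lemmas are needed.
Strict monotonicity of the weights follows as a corollary,
as do the duality theorems for matroids and for linear codes over division rings.
\end{abstract}

\maketitle

\section{Introduction}

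Wei's Duality Theorem~\cite[Theorem~3]{wei91}, from 1991,
recovers the generalized Hamming weights of a linear code from those of its dual.
Britz, Heiseldal, Johnsen, Mayhew, and Shiromoto~\cite{BHJMS09}
showed that very little of the linear structure is responsible for this.
They introduced demi-matroids and proved two duality theorems for them,
with applications to matroids, graphs, transversals, and codes.

Earlier proofs of such theorems mostly follow one of two routes.
The first shows that the weights increase strictly,
proves by contradiction that two sets of weights are disjoint,
and compares cardinalities (see~\cite{BHJMS09,KiKiHy11,MaVaVi19}).
In~\cite{BHJMS09}, this gives one of the theorems;
the other is obtained by constructing a second demi-matroid, the supplement,
and translating its parameters.
The second route uses Forney's dimension/length profiles~\cite{forney94}.
One shows that the two profiles grow in steps of $0$ or $1$,
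identifies the weights with the positions of the jumps,
proves an identity between the profiles,
and takes differences to see that the jumps are complementary.
Randriambololona~\cite{randriam16} did this for matroids,
and a particularly compact version, for footprint bounds,
was recently given by San-Jos\'e~\cite[Section~3]{sanjose26}.
Xu, Kan, and Han~\cite{XuKaHa20} combined the two routes
in a general theorem on Galois connections that covers demi-matroids.

The present proof counts the weights instead of locating them.
It needs no bound on increments, no identification of weights with jumps,
no strict monotonicity, no disjointness argument, and no supplement.
It is closest to the second route, from which it keeps two observations.
That complementation preserves extremal sets is the content of Forney's profile identity,
and the equivalences (\ref{equ:max}) below are the Galois connection emphasized in~\cite{XuKaHa20}.
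Counting the terms of two sequences up to a given bound is also an old device,
familiar from Ostrowski and Hyslop's proof of Beatty's theorem~\cite{beatty27}
(see also~\cite{LaMo54}).
The contribution here is to notice that, with this count,
those two observations already finish the proof.

Section~\ref{sec:main} contains the definitions, the two theorems, and their proof,
and depends on no outside result.
Section~\ref{sec:consequences} derives the monotonicity properties
and the special cases for matroids and codes.

\section{The two duality theorems for demi-matroids}
\label{sec:main}

Let $E$ be a set of $n$ elements and let $s,t:2^E\to\mathbb{N}_0$.
Following~\cite{BHJMS09}, call $D=(E,s,t)$ a {\em demi-matroid} if, whenever $X\subseteq Y\subseteq E$,
\begin{list}{}{\leftmargin=2.5em\labelwidth=2em\topsep=1.5mm\itemsep=1mm}
\item[(R)] $s(X)\leq s(Y)\leq |Y|$ and $t(X)\leq t(Y)\leq |Y|$;
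\item[(D)] $s(X)+t(E)-t(E-X)=|X|$.
\end{list}
(In~\cite{BHJMS09}, (D) is written with $X$ and $E-X$ interchanged.)
Put $k:=s(E)$.
By~(R), $s(\emptyset)=t(\emptyset)=0$, so (D) with $X=E$ gives $t(E)=n-k$.
Thus, $0\leq s(X)\leq k$ and $0\leq t(X)\leq n-k$ for every $X$.

For $0\leq i\leq k$ and $0\leq j\leq n-k$, and with $X$ ranging over the subsets of $E$, let
\begin{align*}
\sigma_i &:= \min\{\,|X| \::\: s(X)\geq i\}\,; &
\tau_j   &:= \min\{\,|X| \::\: t(X)\geq j\}\,;\\
s_i      &:= \max\{\,|X| \::\: s(X)\leq i\}\,; &
t_j      &:= \max\{\,|X| \::\: t(X)\leq j\}\,.
\end{align*}
These numbers exist, since $E$ qualifies for each minimum and $\emptyset$ for each maximum.
Set
\begin{align*}
S_D &:= \{\,n-s_i \::\: 0\leq i<k\}\,; &
T_D &:= \{\,t_j+1 \::\: 0\leq j<n-k\}\,;\\
U_D &:= \{\,\sigma_i \::\: 1\leq i\leq k\}\,; &
V_D &:= \{\,n+1-\tau_j \::\: 1\leq j\leq n-k\}\,.
\end{align*}
The following are the main results of~\cite{BHJMS09}, where they are Theorems~12 and~13.

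\begin{theorem}
\label{thm:ST}
The sets $S_D$ and $T_D$ are disjoint, and their union is $\{1,\ldots,n\}$.
\end{theorem}

\begin{theorem}
\label{thm:UV}
The sets $U_D$ and $V_D$ are disjoint, and their union is $\{1,\ldots,n\}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:ST} and~\ref{thm:UV}]
Each theorem concerns a list of $k+(n-k)=n$ integers, possible repetitions included.
It suffices to show that exactly $m$ entries are at most $m$, for each $m=0,\ldots,n$,
since each of $1,\ldots,n$ then occurs exactly once.

For Theorem~\ref{thm:UV}, choose an $m$-element set $X$ with $s(X)$ as large as possible.
By~(D), $E-X$ maximizes $t$ among the $(n-m)$-element sets.
By~(R), smaller sets give no larger values of $s$ or $t$, respectively, so
\begin{equation}
\label{equ:max}
\sigma_i\leq m \iff i\leq s(X)\,;\qquad
\tau_j\leq n-m \iff j\leq t(E-X)\,.
\end{equation}
The entries that are at most $m$ are therefore
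the $\sigma_i$ with $1\leq i\leq s(X)$
and the $n+1-\tau_j$ with $t(E-X)<j\leq t(E)$.
By~(D), their number is
\[
s(X)+t(E)-t(E-X)=|X|=m\,.
\]

For Theorem~\ref{thm:ST}, choose instead an $(n-m)$-element set $X$ with $s(X)$ as small as possible.
By~(D), $E-X$ minimizes $t$ among the $m$-element sets.
By~(R), larger sets give no smaller values, so
\[
s_i\geq n-m \iff i\geq s(X)\,;\qquad
t_j\geq m \iff j\geq t(E-X)\,.
\]
The entries that are at most $m$ are now
the $n-s_i$ with $s(X)\leq i<k$
and the $t_j+1$ with $0\leq j<t(E-X)$.
By~(D), their number is $k-s(X)+t(E-X)=n-|X|=m$.
\end{proof}

\begin{example}
{\rm
Let $s$ and $t$ be the rank functions of the cycle matroid of $K_4$ and of its dual,
so that $n=6$ and $k=3$.
Here $(s_0,s_1,s_2)=(t_0,t_1,t_2)=(0,1,3)$,
so $S_D=\{3,5,6\}$ and $T_D=\{1,2,4\}$.
For $m=3$, the proof of Theorem~\ref{thm:ST} chooses a triangle~$X$, and $s(X)=t(E-X)=2$.
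It thus counts $k-s(X)=1$ element of $S_D$ and $t(E-X)=2$ elements of $T_D$,
namely $3$ and $1,2$.}
\end{example}

\section{Consequences for weights, matroids, and linear codes}
\label{sec:consequences}

The results of this section are all known; see~\cite{BHJMS09}.
None of them was used above.

\subsection{Monotonicity}

The first corollary recovers Lemmas~3, 5, and~6 of~\cite{BHJMS09},
which precede the duality theorems in that paper.

\begin{corollary}
\label{cor:monotone}
The sequences $(\sigma_i)$, $(\tau_j)$, $(s_i)$, and $(t_j)$ are strictly increasing.
They are unchanged if the inequalities in their definitions are replaced by equalities.
\end{corollary}

\begin{proof}
The sequences are non-decreasing by definition,
with $\sigma_0=\tau_0=0$ and $s_k=t_{n-k}=n$.
Each list in the proof above consists of distinct elements of $\{1,\ldots,n\}$,
so no sequence repeats a term.
If a set $X$ attaining $\sigma_i$ had $s(X)>i$, then $\sigma_{i+1}\leq\sigma_i$;
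if a set $X$ attaining $s_i$ had $s(X)<i$, then $s_{i-1}\geq s_i$.
Both are impossible, and the same argument applies to~$t$.
\end{proof}

\subsection{Matroids}

Let $M$ be a matroid of rank $k$ on $E$ with rank function $\rho$,
and let $\rho^*$ be the rank function of its dual.
Write $f_i$ for the largest size of a set of rank $i$ in $M$,
and $f_j^*$ for the largest size of a set of rank $j$ in $M^*$.

\begin{corollary}
\label{cor:matroid}
The numbers $n-f_0,\ldots,n-f_{k-1}$ and $f_0^*+1,\ldots,f^*_{n-k-1}+1$
together form a permutation of $1,\ldots,n$.
\end{corollary}

\begin{proof}
Rank functions satisfy (R),
and the formula $\rho^*(E-X)=|E-X|-k+\rho(X)$ gives (D) for $(E,\rho,\rho^*)$.
By Corollary~\ref{cor:monotone}, $f_i=s_i$ and $f_j^*=t_j$,
so Theorem~\ref{thm:ST} applies.
\end{proof}

The theorems for graphs and transversals in~\cite[Section~3]{BHJMS09}
are interpretations of Corollary~\ref{cor:matroid} for cycle matroids and transversal matroids.

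\subsection{Linear codes}

Let $R$ be a division ring and let $C$ be a $k$-dimensional right subspace of $R^E$.
Its dual is the $(n-k)$-dimensional left subspace
\[
C^\perp:=\Bigl\{\mathbf{y}\in R^E \::\: \sum_{e\in E}y_ex_e=0 \textrm{ for all }\mathbf{x}\in C\Bigr\}\,.
\]
The {\em generalized Hamming weight} $d_i$ is the least size of a set
that contains the supports of all words in some $i$-dimensional subspace of $C$;
define $d_j^\perp$ likewise for $C^\perp$.
For a finite field $R$, the next result is Wei's Duality Theorem.

\begin{corollary}
The numbers $d_1,\ldots,d_k$ and $n+1-d_1^\perp,\ldots,n+1-d_{n-k}^\perp$
together form a permutation of $1,\ldots,n$.
\end{corollary}

\begin{proof}
Let $s(X)$ and $t(X)$ be the dimensions of the subspaces of $C$ and $C^\perp$, respectively,
formed by the words supported in $X$.
Then (R) holds, $d_i=\sigma_i$, and $d_j^\perp=\tau_j$.
Deleting the coordinates in $X$ maps $C$ onto a subspace of $R^{E-X}$ of dimension $k-s(X)$.
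The annihilator of this subspace corresponds to the words of $C^\perp$ supported in $E-X$,
so $t(E-X)=|E-X|-k+s(X)$.
This is~(D), and Theorem~\ref{thm:UV} applies.
\end{proof}

\end{document}
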